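\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\irr#1{{\rm Irr}(#1)}
\def\Tr{{\rm Tr}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}

\begin{document}

\title[Camina kernels]{The depth and the size of a Camina kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ and every $k \le p$, we construct a Camina pair $(G,N)$ where $G$ is a $p$-group and $N = Z_k(G)$. Thus the Dark--Scoppola bound does not extend from Camina groups to Camina pairs. On the other hand, we prove that if $(G,N)$ is a Camina pair, $N$ is a $p$-group, and $p$ divides $|G:N|$, then $|G|$ is bounded in terms of the $p$-part of $|G:N|$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns how large the kernel of a Camina pair can be, and how high it can lie in the upper central series. Groups are finite, apart from an inverse limit used in Section \ref{sec 4}. Given a normal subgroup $N$ of $G$ with $1 < N < G$, one calls $(G,N)$ a {\it Camina pair}, with {\it kernel} $N$, when each coset $xN \ne N$ is contained in a single conjugacy class of $G$.

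By Theorem 2 of \cite{camina}, either $G$ is a Frobenius group with kernel $N$, or one of $N$ and $G/N$ has prime power order. Leaving the first case aside, there is a prime $p$ dividing both $|N|$ and $|G:N|$, and there are three possibilities: (1) $G$ is a $p$-group, (2) $G/N$ is a $p$-group and $N$ is not, and (3) $N$ is a $p$-group and $G/N$ is not. Category (2) is studied in \cite{ChMaSc} and \cite{coprime}. In category (3), Lewis \cite{lewis} found, for every prime $p$, examples without a normal Sylow $p$-subgroup.

In category (1), Macdonald \cite{mac} showed that $N = Z_k(G)$ for some $k$. We call $k$ the {\it depth} of $N$. Pairs of depth $1$ occur in every nilpotence class, and they have received much attention (see \cite{mac} and \cite{pcam}). The main structural theorem is due to Dark and Scoppola \cite{DaSc}, following work in \cite{mac}, \cite{more} and \cite{MaSc}. It says that if $N = G'$, then $G$ has class at most $3$; that is, the depth is at most $2$. We know of no published Camina pair of depth greater than $2$. Our first theorem shows that there is no absolute bound.

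\begin{theorem} \label{depth}
Let $p$ be a prime and let $1 \le k \le p$. Then there is a Camina pair $(G,N)$ where $G$ is a $p$-group, $N = Z_k(G)$, and $N$ is elementary abelian of order $p^{2k}$.
\end{theorem}

One consequence of the Dark--Scoppola theorem is that the order of a Camina $p$-group is bounded in terms of $|G:G'|$. Our second theorem shows that this consequence does extend to Camina pairs, and in all three categories. We write $n_p$ for the $p$-part of an integer $n$.

\begin{theorem} \label{finite}
There is a function $f$ with the following property. If $(G,N)$ is a Camina pair and $p$ is a prime dividing $|G:N|$, then $|G|_p \le f(|G:N|_p)$. If also $N$ is a $p$-group, then $|G| \le f(|G:N|_p)$.
\end{theorem}

Thus, among Camina pairs of a given index whose kernel has prime power order, all but finitely many are Frobenius groups with their Frobenius kernels. In category (1), the depth of $N$ and the class of $G$ are bounded in terms of $|G:N|$.

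The groups that we construct for Theorem \ref{depth} are very large. However, the bound $k \le 2$ already fails when $G/N$ has class $2$, which is the first case not covered by Dark and Scoppola.

\begin{theorem} \label{small}
For every prime $p \ge 7$, there is a group $G$ of order $p^{15}$ and class $5$ such that $(G,N)$ is a Camina pair for $N = \gamma_3(G) = Z_3(G)$.
\end{theorem}

We do not decide whether the depth is bounded for a fixed prime, and our proof of Theorem \ref{finite} does not give an explicit function $f$.

The proof of Theorem \ref{depth} starts from an idea of Lewis \cite{lewis}. He extends a Heisenberg group over a field by the multiplicative group and a field automorphism, and then passes to a diagonal subgroup of index $p$. We also pass to a diagonal subgroup of an extended Heisenberg group. The new difficulty is that the characters of $N$ have stabilizers of different orders, and one subgroup must serve for all of them. The proof of Theorem \ref{finite} uses a theorem of Shalev \cite{shalev} and an inverse limit, as in coclass theory, to produce a $p$-adic representation. We rule this representation out by a variant of the reduction of Roquette \cite{roq}.

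\section{Construction} \label{sec 2}

We need a field in which certain reciprocals are linearly independent.

\begin{lemma} \label{recip}
Let $W$ be a nonzero finite vector space over $\F_p$, and let $w_1, \dots, w_m$ consist of one nonzero vector from each line of $W$. Then there is a finite field $E$ and an injective linear map $\iota \colon W \to E$ such that $\iota(w_1)^{-1}, \dots, \iota(w_m)^{-1}$ are linearly independent over $\F_p$.
\end{lemma}

\begin{proof}
Identify $W$ with the space of linear forms in $\F_p[t_1, \dots, t_d]$. The polynomials $P_i = \prod_{j \ne i} w_j$ are linearly independent, since $w_i$ divides all of them except $P_i$. Let $E = \F_p(\tau)$ have degree at least $(m+1)^d$, and let $\iota$ be the ring homomorphism sending $t_j$ to $\tau^{(m+1)^{j-1}}$. Then $\iota$ is injective on the polynomials of degree at most $m$. Hence it is injective on $W$, and the elements $\iota(P_i)$ are linearly independent. Now divide them by $\prod_j \iota(w_j)$.
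\end{proof}

Let $H$ be an elementary abelian group of order $p^{2n}$, where $n \ge 1$. Let $W$ be a nonzero finite $\F_pH$-module satisfying the following condition:
\begin{equation} \label{semi}
\text{every vector of $W$ outside $C_W(H)$ has trivial stabilizer in $H$.}
\end{equation}

Take $E$ and $\iota$ as in Lemma \ref{recip}, and let $\Tr \colon E \to \F_p$ be the trace. Choose one line from each $H$-orbit on the lines of $W$. By the lemma, there is $\alpha \in E$ such that, for $0 \ne w \in W$, we have $\Tr(\alpha/\iota(w)) \ne 0$ exactly when $w$ spans a chosen line. Note that $\alpha \ne 0$. For $0 \ne w \in W$, set
$$\kappa(w) = \sum_{h \in H} \Tr \big( \alpha/\iota(h^{-1}w) \big).$$
If $H$ fixes $w$, then the $p^{2n}$ terms are equal, and so $\kappa(w) = 0$. Otherwise, the vectors $h^{-1}w$ span distinct lines, by (\ref{semi}) and the fact that a $p$-element stabilizing a line fixes it pointwise. Exactly one term is then nonzero. Therefore,
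\begin{equation} \label{kappa}
\kappa(w) = 0 \quad \text{if and only if} \quad w \in C_W(H).
\end{equation}

Let $X$ and $Y$ be two copies of the space of functions $H \to E^n$, where $H$ acts by $(hx)(h') = x(h^{-1}h')$. Let $V = {\rm Hom}(W,\F_p)$, with $(hv)(w) = v(h^{-1}w)$. Using the dot product on $E^n$, define
$$\beta_w(x,y) = \sum_{h \in H} \Tr \big( \iota(h^{-1}w) \, x(h) \cdot y(h) \big).$$
This is $\F_p$-linear in each of $w$, $x$ and $y$, and it is a nondegenerate pairing of $X$ with $Y$ whenever $w \ne 0$. Let $\beta(x,y) \in V$ be the map $w \mapsto \beta_w(x,y)$. Reindexing the sum shows that $\beta(hx,hy) = h\beta(x,y)$.

Let $\mathcal M$ be the set $X \times Y \times V$ with the multiplication
$$(x,y,v)(x',y',v') = (x + x', \, y + y', \, v + v' + \beta(x,y')).$$
This is a group in which $N = \{ (0,0,v) \mid v \in V \}$ is central, and
$$[(x,y,v),(x',y',v')] = (0, \, 0, \, \beta(x,y') - \beta(x',y)).$$
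The group $H$ acts on $\mathcal M$ coordinatewise, so we may form $\mathcal M \rtimes H$.

Applying the trace to each coordinate of $E^n$, define $\sigma_1 \colon X \to \F_p^n$ and $\sigma_2 \colon Y \to \F_p^n$ by
$$\sigma_1(x) = \sum_{h \in H} \Tr(\alpha \, x(h)), \qquad \sigma_2(y) = \sum_{h \in H} \Tr(y(h)).$$
These maps are linear, surjective and $H$-invariant. Fix an isomorphism $\pi \colon H \to \F_p^n \times \F_p^n$, and set
$$\mathcal G(W) = \{ (x,y,v)h \in \mathcal M \rtimes H \mid (\sigma_1(x), \sigma_2(y)) = \pi(h) \}.$$
This is the kernel of a homomorphism, so it is a subgroup. It contains $N$ and projects onto $H$. Writing $K = \mathcal G(W) \cap \mathcal M$, we have $\mathcal G(W)/K \cong H$, and $K/N$ is the subspace $D = \ker \sigma_1 \times \ker \sigma_2$ of $X \times Y$.

Finally, fix a primitive $p$th root of unity $\zeta$. The irreducible characters of $N$ are the maps $\lambda_w(0,0,v) = \zeta^{v(w)}$ with $w \in W$, and $\mathcal G(W)$ permutes them as $H$ permutes $W$.

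\section{Theorem \ref{depth}} \label{sec 3}

We first recall some standard facts. For a normal subgroup $N$ with $1 < N < G$, each of the following is equivalent to $(G,N)$ being a Camina pair.
\begin{enumerate}
\item[(a)] $|C_G(x)| = |C_{G/N}(xN)|$ for all $x \in G \setminus N$.
\item[(b)] Every $\chi \in \irr G$ with $N \not\le \ker \chi$ vanishes on $G \setminus N$.
\item[(c)] Exactly one irreducible character of $G$ lies over each nonprincipal $\theta \in \irr N$.
\end{enumerate}
For (a) and (b), see Proposition 3.1 of \cite{ChMc}. If $\theta^G$ is a multiple of $\chi$, then $\chi$ vanishes off $N$. Conversely, irreducible characters lying over $\theta$ have proportional restrictions to $N$, so two of them cannot be orthogonal if they vanish off $N$. Thus (b) and (c) are equivalent. By the Clifford correspondence, (c) says that $\theta$ is fully ramified in its stabilizer $G_\theta$. In particular, $|G_\theta : N|$ is a square.

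We also note that if $(G,N)$ is a Camina pair and $G$ is a $p$-group, then
\begin{equation} \label{term}
N \le Z_k(G) \text{ and } N \not\le Z_{k-1}(G) \quad \text{imply} \quad N = Z_k(G).
\end{equation}
Indeed, if $x \in Z_k(G) \setminus N$, then every element of $N$ is a commutator $[x,g]$, and so lies in $Z_{k-1}(G)$.

Most of the proof of Theorem \ref{depth} is in the next lemma.

\begin{lemma} \label{work}
In the notation of Section \ref{sec 2}, $(\mathcal G(W),N)$ is a Camina pair.
\end{lemma}

\begin{proof}
Write $G = \mathcal G(W)$. We verify (c) for $\lambda = \lambda_w$, where $w \ne 0$. Commutation in $\mathcal M$ followed by $\lambda$ corresponds to the nondegenerate alternating form
$$\omega((x,y),(x',y')) = \beta_w(x,y') - \beta_w(x',y)$$
on $X \times Y$. For $c, d \in \F_p^n$, define $x_c \in X$ and $y_d \in Y$ by
$$x_c(h) = \iota(h^{-1}w)^{-1} c, \qquad y_d(h) = \alpha \, \iota(h^{-1}w)^{-1} d.$$
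Then $\omega((x_c,y_d),(x,y)) = c \cdot \sigma_2(y) - d \cdot \sigma_1(x)$. Since $D$ has codimension $2n$, it follows that $D^\perp$ consists of the $p^{2n}$ vectors $(x_c,y_d)$. Also,
$$\sigma_1(x_c) = \kappa(w) c \quad \text{and} \quad \sigma_2(y_d) = \kappa(w) d.$$

Suppose first that $H$ does not fix $w$. Then $G_\lambda = K$ by (\ref{semi}), and $\kappa(w) \ne 0$ by (\ref{kappa}). Hence $D \cap D^\perp = 0$, so $\omega$ is nondegenerate on $K/N$. Thus $\lambda$ is fully ramified in $K$, as required.

Now suppose that $H$ fixes $w$. Then $\kappa(w) = 0$, so $D^\perp \le D$. Let $R$ be the preimage of $D^\perp$ in $K$. The group $K/\ker \lambda$ has class at most $2$ and center $R/\ker \lambda$. Consequently, $\lambda$ has $p^{2n}$ extensions to $R$, and each is fully ramified in $K$.

The functions $x_c$ and $y_d$ are now constant. Hence $R$ is normal in $\mathcal M \rtimes H$, and $H$ centralizes $R/\ker \lambda$. Let $\mu$ be an extension of $\lambda$ to $R$, and consider $mh \in G$ with $m = (x,y,v)$. As $h$ fixes every extension of $\lambda$, the element $mh$ fixes $\mu$ if and only if $m$ does. For $r \in R$, we have $\mu(m^{-1}rm) = \mu(r)\lambda([r,m])$. Thus $m$ fixes $\mu$ if and only if $(x,y) \in D^{\perp\perp} = D$. By the definition of $G$, this holds if and only if $h = 1$.

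We conclude that $G_\mu = K$. Since $|G:K| = p^{2n}$, the extensions of $\lambda$ to $R$ form a single $G$-orbit. Exactly one irreducible character of $K$ lies over $\mu$, so exactly one irreducible character of $G$ lies over $\lambda$.
\end{proof}

We can now say exactly which modules satisfying (\ref{semi}) arise from Camina pairs.

\begin{theorem} \label{modules}
Let $H$ be a $p$-group, and let $W$ be a finite $\F_pH$-module that satisfies (\ref{semi}) and has $C_W(H) < W$. The following are equivalent.
\begin{enumerate}
\item There is a Camina pair $(G,N)$, with $G$ a $p$-group and $N$ elementary abelian, such that the action of $G/C_G(N)$ on $\irr N$ is isomorphic to the action of $H$ on $W$.
\item $|H|$ is a square.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Some nonprincipal character of $N$ has stabilizer $G$, and another has stabilizer $C_G(N)$. Hence $|G:N|$ and $|C_G(N):N|$ are squares, and (2) follows.

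Assume (2). Choose $w \notin C_W(H)$ that is fixed modulo $C_W(H)$. Then $h \mapsto hw - w$ is an injective homomorphism from $H$ to $C_W(H)$. Thus $H$ is elementary abelian, and Lemma \ref{work} gives (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{depth}]
Let $F$ be the field of order $p^2$, and let $H$ be its additive group. Let $W$ be the space of polynomials in $F[s]$ of degree less than $k$, where $h \in H$ sends $w(s)$ to $w(s+h)$. If $w$ has degree $d$ with $1 \le d < k \le p$ and $h \ne 0$, then $w(s+h) - w(s)$ has degree exactly $d-1$. This shows that (\ref{semi}) holds. It also shows that the augmentation ideal $J$ of $\F_pH$ satisfies $J^{k-1}W \ne 0$ and $J^kW = 0$. The same is then true of the dual module $V$.

By Lemma \ref{work}, $(G,N)$ is a Camina pair for the $p$-group $G = \mathcal G(W)$. Here $N \cong V$ has order $p^{2k}$. We have $N \le Z_k(G)$ and $N \not\le Z_{k-1}(G)$, so $N = Z_k(G)$ by (\ref{term}).
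\end{proof}

The restriction $k \le p$ cannot be removed by choosing another module in Section \ref{sec 2}. By (\ref{semi}), all the operators $h - 1$ with $1 \ne h \in H$ have the same kernel on $W$, and they commute. A product of $p$ of them therefore has the same kernel as $(h-1)^p = 0$.

\section{Theorem \ref{finite}} \label{sec 4}

Fix a prime $p$ and an integer $a \ge 1$. Let $\mathcal C$ be the class of Camina pairs $(G,N)$ where $N$ is a $p$-group and $|G:N|_p = p^a$. If $(G,N) \in \mathcal C$ and $M < N$ is normal in $G$, then $(G/M,N/M) \in \mathcal C$.

We will use the following theorem of Shalev \cite{shalev}: if a finite $p$-group has an automorphism of order $p^s$ with exactly $p^t$ fixed points, then its derived length is bounded in terms of $p$, $s$ and $t$.

\begin{lemma} \label{bounds}
Let $(G,N) \in \mathcal C$.
\begin{enumerate}
\item If $x \in G \setminus N$ is a $p$-element, then $x$ has order at most $p^a$ and $|C_N(x)| \le p^{a-1}$.
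\item If $B < A \le N$ are normal in $G$ and $A/B$ is elementary abelian, then $A/B$ has rank at most $(a-1)p^a$.
\item $G_\theta$ is a $p$-group for every nonprincipal $\theta \in \irr N$.
\item $|G:N|$ and the derived length of $N$ are bounded in terms of $p^a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\langle x \rangle C_N(x)$ is a $p$-subgroup of $C_G(x)$, so its order is at most $p^a$ by (a). This gives (1). Applying (1) in $G/B$, we see that such an element $x$ has at most $a-1$ Jordan blocks on $A/B$, each of size at most $p^a$. This gives (2).

For (3), the unique irreducible character of $G_\theta$ over $\theta$ has degree $e\theta(1)$, where $e^2 = |G_\theta:N|$. Let $S/N$ be a Sylow $r$-subgroup of $G_\theta/N$, where $r \ne p$. Then $\theta$ extends to $S$ by Corollary 8.16 of \cite{text}. Inducing an extension to $G_\theta$ shows that $e$ divides $|G_\theta:S|$. Hence $r$ does not divide $e$, and $S = N$.

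By (3), the $p'$-part of $|G:N|$ divides the length of each orbit of nonprincipal characters of $N/\Phi(N)$. It is therefore less than $|N:\Phi(N)|$, which is bounded by (2). The derived length is bounded by (1) and Shalev's theorem.
\end{proof}

The main step is the following lemma on $p$-adic representations. We identify the roots of unity in an algebraic closure of $\Q_p$ with the complex ones. By the {\it constituents} of a module over $\Q_p$, we mean the absolutely irreducible constituents of its character. For an irreducible module, these are Galois conjugate.

\begin{lemma} \label{padic}
Let $(G,N) \in \mathcal C$, and let $U$ be a nonzero finite-dimensional $\Q_pG$-module. Suppose that no $p$-element of $G \setminus N$ fixes a nonzero vector of $U$. Then there is a $p$-element $x \in G \setminus N$ such that $U$ is a direct sum of at least $a$ irreducible $\Q_p\langle x \rangle$-modules.
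\end{lemma}

\begin{proof}
Suppose that $N$ acts trivially on $U$, and let $P$ be a Sylow $p$-subgroup of $G$. Then $P/N$ acts without fixed points, so it is cyclic or generalized quaternion, and its Schur multiplier is trivial. Take a nonprincipal $P$-invariant linear character $\lambda$ of $N$. It extends to $P$ by Theorem 11.7 of \cite{text}. But $G_\lambda = P$ by Lemma \ref{bounds}(3), so $\lambda$ is fully ramified in $P$. Since $P > N$, this is a contradiction.

Thus the restriction of $U$ to $N$ has a nonprincipal constituent $\theta$. Choose a Sylow $p$-subgroup $P$ containing $G_\theta$. Exactly one irreducible character of $P$ lies over $\theta$, and it vanishes off $N$. Hence $U$ has an irreducible $\Q_pP$-submodule $U_1$ whose constituents all vanish off $N$. It is enough to count the summands of $U_1$.

Let $H \le P$ be minimal such that $U_1$ is induced from an $H$-submodule $U_0$ whose constituents vanish on $H \setminus N$. Let $K$ be the kernel of $H$ on $U_0$. The hypothesis on $U$ gives $K \le N$. Write $\overline H = H/K$ and $\overline N = (H \cap N)/K$. If an element of $\overline H \setminus \overline N$ had order $p$, then the character of $U_0$ would vanish on its nontrivial powers, and it would fix a nonzero vector. Thus $\overline N$ contains every element of order $p$ in $\overline H$.

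We claim that $\overline H$ has no normal subgroup $E/K$ of type $(p,p)$. Suppose that it does, and note that $E \le N$. An abelian group acts on a homogeneous module through a cyclic quotient, so $U_0$ is not homogeneous as an $E$-module. By Clifford's theorem, $U_0$ is induced from a homogeneous component $U'$ with stabilizer $H' < H$.

Let $\psi$ be a constituent of the $H'$-module $U'$, and let $\varphi \in \irr E$ lie under $\psi$. Since $H_\varphi \le H'$, induction is a bijection from $\irr{H' \mid \varphi}$ to $\irr{H \mid \varphi}$. In particular, $\psi^H$ is a constituent of $U_0$, and so it vanishes on $H \setminus N$. If $\rho$ is the regular character of $H/(H \cap N)$, then
$$(\psi\rho_{H'})^H = \psi^H \rho = \rho(1)\psi^H.$$
As $E \le \ker \rho$, every irreducible constituent of $\psi\rho_{H'}$ lies over $\varphi$. The bijection now gives $\psi\rho_{H'} = \rho(1)\psi$. Therefore $\psi$ vanishes on $H' \setminus N$, contrary to the minimality of $H$. This proves the claim.

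By Theorem 5.4.10 of \cite{gor}, either $\overline H$ is cyclic, or $p = 2$ and $\overline H$ is generalized quaternion, semidihedral, or dihedral of order at least $16$.

Suppose that $H \le N$. Then $U_1$ is a direct sum of $p^a$ nonzero subspaces that are permuted regularly by $P/N$. If $xN \in P/N$ has order $p$, then $x$ has $p^{a-1} \ge a$ orbits on these subspaces, and we are done.

Finally, suppose that $H \not\le N$. Linear characters have no zeros, so $\overline H$ is not cyclic, and $p = 2$. If $|\overline H| \ge 16$, then the faithful irreducible characters of $\overline H$ are nonzero on a generator of its cyclic maximal subgroup. That subgroup must therefore be $\overline N$. Since $\overline N$ contains all involutions, $\overline H$ is generalized quaternion. The only other possibility is $\overline H \cong Q_8$. In both cases, $|H : H \cap N| \le 4$, and if we fix $x \in H \setminus N$, then $x^2$ lies in $N$ and acts as $-1$ on $U_0$.

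A subgroup $Q_8$ of $\overline H$ makes $U_0$ a module for the Hamilton quaternions over $\Q_2$. These form a division algebra, so $\dim U_0 \ge 4$. Hence $U_0$ has at least two irreducible summands for $\langle x \rangle$. Now $U_1$ is a direct sum of $t = |P:HN| \ge 2^{a-2}$ nonzero subspaces that are permuted by $P/N$. One of them contains $U_0$ and is stabilized by $x$, and $x$ has orbits of length at most $2$ on the others. Thus $U_1$ has at least $2 + \lceil (t-1)/2 \rceil$ irreducible summands for $\langle x \rangle$. If $a \le 2$, this number is at least $a$. If $a \ge 3$, it is at least $2 + 2^{a-3} \ge a$.
\end{proof}

Theorem \ref{finite} will follow quickly from the next result.

\begin{theorem} \label{classC}
The class $\mathcal C$ contains only finitely many pairs up to isomorphism.
\end{theorem}

\begin{proof}
For $(G,N) \in \mathcal C$, put $N_0 = N$ and $N_{i+1} = \Phi(N_i)$. Call the least $i$ with $N_i = 1$ the length of the pair. By Lemma \ref{bounds}(2) and (4), there are finitely many pairs of each length. If $(G,N)$ has length $i+1 \ge 2$, then $(G/N_i,N/N_i)$ has length $i$.

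Suppose that the theorem is false. By K\"onig's lemma, there is an infinite sequence of pairs of lengths $1, 2, 3, \dots$, each obtained from the next in this way. Its inverse limit is an infinite profinite group $\Gamma$ with an open normal pro-$p$ subgroup $\Delta$. Moreover, $(\Gamma/M,\Delta/M) \in \mathcal C$ for every open normal subgroup $M$ of $\Gamma$ with $M < \Delta$.

By Lemma \ref{bounds}(4), $\Delta$ is solvable. Let $A$ be the last open term of its closed derived series. The abelianization of $A$ is infinite, and it is finitely generated by Lemma \ref{bounds}(2). We replace $\Gamma$ by the quotient in which $A$ becomes its abelianization modulo torsion. Now $\Gamma$ has an open normal subgroup $\Lambda \cong \mathbb Z_p^d$, with $d \ge 1$ and $\Lambda \le \Delta$. Replacing $\Lambda$ by $p\Lambda$, we may assume that $\Lambda < \Delta$. Then $(G,N) = (\Gamma/\Lambda,\Delta/\Lambda)$ belongs to $\mathcal C$, and $G$ acts on $\Lambda$.

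Let $x \in G \setminus N$ be a $p$-element. Lemma \ref{bounds}(1), applied to $\Gamma/p^j\Lambda$, gives
$$|\Lambda : (x-1)\Lambda + p^j\Lambda| = |C_{\Lambda/p^j\Lambda}(x)| \le p^{a-1}$$
for every $j \ge 1$. Hence $|\Lambda : (x-1)\Lambda| \le p^{a-1}$. It follows that, on $U = \Q_p \otimes \Lambda$, the determinant of $1-x$ is nonzero and has $p$-adic valuation at most $a-1$. In particular, $x$ fixes no nonzero vector.

On each irreducible $\Q_p\langle x \rangle$-summand of $U$, the characteristic polynomial of $x$ is a cyclotomic polynomial $\Phi_{p^s}$ with $s \ge 1$, and $\Phi_{p^s}(1) = p$. Therefore $U$ has at most $a-1$ such summands. Since this holds for every $p$-element $x \in G \setminus N$, it contradicts Lemma \ref{padic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
If $N$ is a $p$-group, then Theorem \ref{classC} bounds $|G|$ in terms of $|G:N|_p$. If $p$ does not divide $|N|$, then $|G|_p = |G:N|_p$. In the remaining case, Camina's theorem shows that $G/N$ is a $p$-group. By Theorem 2.1 of \cite{coprime}, if $(G,N)$ is a Camina pair and $G/N$ is a $p$-group, then $G$ has a normal $p$-complement $M$. Here $M < N$, so Theorem \ref{classC} applies to $(G/M,N/M)$ and bounds $|G:M| = |G|_p$.
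\end{proof}

\section{Theorem \ref{small}} \label{sec 5}

We first construct a Lie ring. Let $p \ge 7$, let $F$ be the field of order $p^2$ with trace $\Tr \colon F \to \F_p$, and let $\epsilon$ be a nonsquare in $F$. Let $\mathfrak s$ be the Lie algebra over $F$ with basis $A$, $B$, $C$ and
$$[A,B] = C, \qquad [C,A] = B, \qquad [C,B] = \epsilon A.$$
In $\mathfrak s \otimes F[t]$, take the subalgebra spanned by the $At^i$ and $Bt^i$ with $i$ odd and the $Ct^i$ with $i \ge 2$ even. Adjoin the derivation $w = t^3 \, d/dt$, and write
$$x = At, \quad y = Bt, \quad z = Ct^2, \quad a = At^3, \quad b = Bt^3, \quad u = Ct^4, \quad v = Bt^5.$$
Regard the result as a Lie algebra over $\F_p$. Factor out the terms of degree at least $6$ in $t$, the space $FAt^5$, and the elements $\sigma v$ with $\Tr(\sigma) = 0$. In the quotient there is a central element $c \ne 0$ with $\sigma v = \Tr(\sigma)c$ for all $\sigma \in F$. The nonzero products come, $F$-bilinearly and up to antisymmetry, from
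\begin{gather*}
[x,y] = z, \quad [z,x] = [w,y] = b, \quad [z,y] = \epsilon a, \quad [w,x] = a, \\
[x,b] = [a,y] = u, \quad [w,z] = 2u, \quad [z,a] = [u,x] = v, \quad [w,b] = 3v.
\end{gather*}

We make one change to this product. Let $\omega$ be a nondegenerate alternating $\F_p$-bilinear form on $F$. To the product of two elements whose $y$-coordinates are $\beta$ and $\beta'$, we add $\omega(\beta,\beta')c$. The Jacobi identity still holds, because $c$ is central and every product has $y$-coordinate $0$. Call the resulting Lie ring $L$, and set $I = Fa + Fb + Fu + \F_p c$. Then $|L| = p^{15}$, the ideal $I$ is abelian, and the lower central series of $L$ is
$$L > Fz + I > I > Fu + \F_p c > \F_p c > 0.$$

\begin{lemma} \label{lie}
If $\xi \in L \setminus I$, then $I \subseteq [\xi,L]$.
\end{lemma}

\begin{proof}
Let $\xi = \alpha x + \beta y + \gamma z + \delta w + n$ with $n \in I$. Suppose that an $\F_p$-linear functional $\lambda$ on $L$ vanishes on $[\xi,L]$ but not on $I$. We must show that $\xi \in I$.

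Put $\lambda_c = \lambda(c)$. Define $\lambda_a \in F$ by $\lambda(\sigma a) = \Tr(\lambda_a\sigma)$ for $\sigma \in F$, and define $\lambda_b$ and $\lambda_u$ in the same way. Taking products with $Fu$, $Fa$ and $Fb$, we find that $\lambda([\xi,I]) = 0$ is equivalent to
\begin{equation} \label{three}
\alpha\lambda_c = 0, \qquad \gamma\lambda_c = \beta\lambda_u, \qquad \alpha\lambda_u + 3\delta\lambda_c = 0.
\end{equation}

Suppose that $\lambda_c \ne 0$. We may take $\lambda_c = 1$. Then (\ref{three}) gives $\xi = \beta y' + n$, where $y' = y + \lambda_u z$. For each $\sigma \in F$, the coordinates of $\sigma y'$ also satisfy (\ref{three}), and so $\lambda([n,\sigma y']) = 0$. Thus $0 = \lambda([\xi,\sigma y']) = \omega(\beta,\sigma)$ for all $\sigma$. Hence $\beta = 0$ and $\xi \in I$.

Suppose next that $\lambda_c = 0$ and $\lambda_u \ne 0$. Then (\ref{three}) gives $\alpha = \beta = 0$. Products with $Fz$ and $Fw$ give $2\delta\lambda_u = 2\gamma\lambda_u = 0$, so again $\xi \in I$.

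Finally, suppose that $\lambda_c = \lambda_u = 0$. Then $(\lambda_a,\lambda_b) \ne (0,0)$, and so $\lambda_b^2 - \epsilon\lambda_a^2 \ne 0$. Products with $Fz$ and $Fw$ give
$$\alpha\lambda_b + \epsilon\beta\lambda_a = \alpha\lambda_a + \beta\lambda_b = 0,$$
so $\alpha = \beta = 0$. Products with $Fx$ and $Fy$ then give
$$\gamma\lambda_b + \delta\lambda_a = \epsilon\gamma\lambda_a + \delta\lambda_b = 0,$$
so $\gamma = \delta = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
The class of $L$ is $5$, which is less than $p$. The Lazard correspondence (see Chapter 10 of \cite{khu}) therefore makes $L$ into a group $G$, and it preserves centralizers, quotients, and the lower central series. Let $N = \gamma_3(G)$, which corresponds to $I$. For $\xi \notin I$, Lemma \ref{lie} gives
$$|C_L(\xi)| = |L : [\xi,L]| = |L/I : [\xi + I, L/I]| = |C_{L/I}(\xi + I)|.$$
By (a), $(G,N)$ is a Camina pair. Since $G$ has class $5$, we have $N \le Z_3(G)$ and $N \not\le Z_2(G)$. Hence $N = Z_3(G)$ by (\ref{term}).
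\end{proof}

\end{document}
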